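\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{On bounded conciseness of arbitrary words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Concise words, residually finite groups, Sylow subgroups, marginal subgroups}
\subjclass[2020]{Primary 20F10; Secondary 20E26, 20D20}

\begin{document}

\begin{abstract}
It is not known whether a group-word $w$ with finitely many values in a residually finite group $G$ must have finite verbal subgroup $w(G)$. We prove that for every word the order of $w(G)$ is bounded in terms of the word and the number of values, provided that the Sylow subgroups of the finite quotients of $G$ are metabelian. More generally, they may have a series with two nilpotent factors of bounded class and three factors of bounded exponent. No solubility of $G$ is assumed. The proof rests on a result valid in all groups: if $w$ has finitely many values, then a normal subgroup built from two nilpotent and three locally finite layers is marginal modulo a finite subgroup. The general problem remains open.
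\end{abstract}

\maketitle

\section{Introduction}

Given a group-word $w=w(x_1,\dots,x_n)$ and a group $G$, we write $G_w$ for the set of values of $w$ in $G$ and $w(G)$ for the subgroup they generate. The word is \emph{concise} in a class of groups if $w(G)$ is finite for each member $G$ of the class with $G_w$ finite. It is \emph{boundedly concise} in the class if, in addition, $|w(G)|$ is bounded in terms of $|G_w|$.

Hall conjectured that all words are concise in the class of all groups, and Ivanov \cite{Iv} refuted this. For residually finite groups the question is open \cite[p.~15]{Se}, and so is its bounded form. Fern\'andez-Alcober and Shumyatsky \cite{FS} conjectured that the two forms are equivalent.

Most of the known positive results restrict the word. Acciarri and Shumyatsky \cite{AS1} treated prime powers of multilinear commutators. Later work covers arbitrary powers \cite{AS2}, weakly rational words \cite{GS}, and Engel words and words implying virtual nilpotency \cite{DMS}. The results that allow every word restrict the global structure of the group instead. They apply to linear groups (Merzlyakov \cite{Me}), to groups all of whose quotients are residually finite (Turner-Smith \cite{TS}), and to virtually abelian-by-polycyclic groups (de las Heras and Zozaya \cite{HZ}).

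Here we allow every word, obtain a bound, and restrict only the Sylow subgroups. Let $\mathfrak V(c,e)$ be the variety of groups $K$ having a normal series
\begin{equation}\label{series}
1\le K_1\le K_2\le K_3\le K_4\le K_5=K
\end{equation}
in which $K_2/K_1$ and $K_4/K_3$ are nilpotent of class at most $c$, while $K_1$, $K_3/K_2$ and $K_5/K_4$ have exponent dividing $e$.

\begin{theorem}\label{T1}
For every word $w$ and all positive integers $c,e,m$ there is a number $\nu$ with the following property. If $G$ is a finite group with $|G_w|\le m$, and $p$ is a prime such that the Sylow $p$-subgroups of $G$ lie in $\mathfrak V(c,e)$, then the $p$-part of $|w(G)|$ is at most $\nu$.

Consequently every word is boundedly concise in the class of residually finite groups whose finite quotients have all Sylow subgroups in $\mathfrak V(c,e)$.
\end{theorem}

Note that $\nu$ does not depend on $p$. The theorem applies, for instance, to all profinite groups with metabelian Sylow subgroups. It also gives a criterion, involving only $p$-groups, for a word to be boundedly concise in all residually finite groups.

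\begin{corollary}\label{C1}
Suppose that, for some $c$ and $e$, every group of prime-power order satisfying the law $w\equiv1$ has a series \eqref{series} as above with $K_1=1$. Then $w$ is boundedly concise in residually finite groups.
\end{corollary}

For example, let $F$ be the free group of countable rank and take $w=[[x_1,x_2],[x_3,x_4]]\,v$, where $v$ is any element of $[F'',F]$. A nilpotent group $P$ satisfying this law has $P''=[P'',P]$ and so is metabelian. Hence the corollary applies to $w$.

We multiply tuples coordinatewise. A normal subgroup $K$ of $G$ is \emph{marginal} if $w(xu)=w(x)$ for all $x\in G^n$ and $u\in K^n$. Theorem \ref{T1} will be deduced from the next result, in which nothing is assumed about $G/K$.

\begin{theorem}\label{T2}
Let $G$ be a group with $G_w$ finite, and let \eqref{series} be a series of normal subgroups of $G$. Suppose that $K_2/K_1$ and $K_4/K_3$ are nilpotent and that $K_1$, $K_3/K_2$ and $K_5/K_4$ are locally finite. Then $K$ is marginal modulo the torsion subgroup of $w(G)$, which is finite.

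In particular, taking $K=G$, every word is concise in the class of groups having such a series.
\end{theorem}

These results fall short of a solution of the general problem, even for soluble groups. Our argument uses the Artin--Rees property of nilpotent group algebras, and we have not been able to add a third nilpotent layer.

The main tool is an identity in free groups, Proposition \ref{key}. Its proof combines Fox calculus with the classical reason why inner automorphisms act trivially on homology. Ultraproducts were used to obtain bounded conciseness by Fern\'andez-Alcober and Morigi \cite{FM}, and a reduction to one prime at a time appears in \cite{AS2}. Theorem \ref{T1} also uses Zelmanov's solution of the Restricted Burnside Problem and the classification of finite simple groups. Theorem \ref{T2} uses neither.

Throughout, $H^*$ denotes the ultrapower of a group $H$ over a fixed non-principal ultrafilter on $\mathbb N$, and $H$ is identified with its diagonal copy.

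\section{Preliminaries}

The first lemma is standard. It follows from Schur's theorem \cite[10.1.4]{Ro}, because $G$ permutes $G_w$ by conjugation.

\begin{lemma}\label{schur}
If $|G_w|\le m$, then $|G:C_G(w(G))|$ divides $m!$ and $|w(G)'|$ is bounded in terms of $m$. The elements of finite order in $w(G)$ form a finite subgroup, and the quotient by it is free abelian of finite rank.
\end{lemma}

Let $A$ be a torsion-free nilpotent normal subgroup of a group $H$, and let $A^\Q$ be its Mal'cev completion. The action of $H$ extends to $A^\Q$. Identifying the two copies of $A$ in $A^\Q\rtimes H$ gives a group $A^\Q H$ that contains $H$ and satisfies $A^\Q H/A^\Q\cong H/A$.

\begin{lemma}\label{malcev}
If $A$ is marginal in $H$, then $A^\Q$ is marginal in $A^\Q H$.
\end{lemma}

\begin{proof}
Fix $x\in H^n$ and $a\in(A^\Q)^n$. There are conjugates $b_1,\dots,b_s$ of the entries of $a$ and of their inverses such that $w(xa^t)w(x)^{-1}=b_1^t\cdots b_s^t$ for all $t\in\Z$. The logarithm of this element is a polynomial in $t$. It vanishes whenever $a^t\in A^n$, hence for infinitely many $t$, and so it vanishes at $t=1$.
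\end{proof}

We need a Frattini argument for locally finite sections.

\begin{lemma}\label{frattini}
Let $A\le E$ be normal subgroups of $H$. Suppose that $A$ is torsion-free, divisible and nilpotent, and that $E/A$ is countable and locally finite. Then there are a complement $E_0$ to $A$ in $E$ and a subgroup $H_1\le H^*$ such that $E_0\trianglelefteq H_1$ and $H_1A^*=HA^*$.
\end{lemma}

\begin{proof}
The upper central factors of $A$ are rational vector spaces, and finite groups have no cohomology in positive degrees with such coefficients. Hence every finite extension of $A$ splits, and its complements are conjugate under $A$. Write $E/A$ as the union of a chain of finite subgroups. By conjugacy we can choose complements $E_1\le E_2\le\cdots$ for them. Put $E_0=\bigcup_{i\geq1} E_i$.

Let $h\in H$. For each $i$, the group $hE_ih^{-1}$ is $A$-conjugate to the subgroup of $E_0$ with the same image in $E/A$. Choose $a_i\in A$ such that $a_ih$ conjugates $E_i$ into $E_0$. The element $h_1\in A^*h$ represented by the sequence $(a_ih)$ conjugates $E_0$ into itself. The induced map on $E_0\cong E/A$ is the automorphism given by $h$, so $h_1$ normalizes $E_0$. Let $H_1$ be generated by $E_0$ and all the elements $h_1$.
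\end{proof}

The rest of this section is devoted to the identity mentioned in the introduction. Let $F$ be free on $y_1,\dots,y_s,l_1,\dots,l_s$, and let $\mathcal K$ be the normal closure of the $l_i$. For $t\ge1$ define an endomorphism $\sigma_t$ of $F$ by
\[
\sigma_t(y_i)=y_i,\qquad \sigma_t(l_i)=l_i^{\,t}.
\]
Fix $r\in F$ and integers $c\ge1$ and $e\ge2$. Let $R$ be the normal closure of $\gamma_{c+1}(\mathcal K)$ and all the elements $\sigma_t(r)$. Then $R$ is invariant under every $\sigma_t$. Put
\[
B=F/R,\qquad L=\mathcal KR/R,\qquad \Sigma=\{1,e,2e,3e,\dots\}.
\]
An endomorphism of $F$ has \emph{type} $t$ if it agrees with $\sigma_t$ modulo $R$. The type is regarded as part of the data, and types multiply under composition.

\begin{proposition}\label{key}
For every $k$ there are endomorphisms $\mu_1,\dots,\mu_q$ of $F$, of types $t_1,\dots,t_q\in\Sigma$, and integers $n_1,\dots,n_q$ such that
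\[
\mu_1(r)^{n_1}\cdots\mu_q(r)^{n_q}\in\gamma_k(R),\qquad \sum_j n_j=0,\qquad \sum_{t_j=1}n_j\ne0 .
\]
\end{proposition}

We first linearize the problem. Let $\Lambda=\Q B$ and let $\mathfrak b$ be its augmentation ideal. Let $C$ be the free left $\Lambda$-module on symbols $df$, where $f$ runs over the free generators of $F$. Extend $d$ to $F$ by the rule $d(uv)=du+u\,dv$, and define $\partial\colon C\to\mathfrak b$ by $\partial(df)=f-1$. The map $\partial$ is onto. By the Magnus embedding, $d$ identifies $(R/R')\otimes\Q$ with $M=\ker\partial$. Since $R$ is free, $\gamma_a(R)/\gamma_{a+1}(R)$ embeds naturally in $M^{\otimes a}$. Unmarked tensor products are over $\Q$.

A \emph{lift of type $t$} is a $\sigma_t$-semilinear map $\lambda\colon C\to C$ with $\partial\lambda=\sigma_t\partial$. It preserves $M$, and it is specified by an arbitrary choice of the elements $\lambda(df)\in d(\sigma_tf)+M$. An endomorphism $\mu$ of type $t$ induces the lift $\hat\mu\colon du\mapsto d\mu(u)$. The lifts obtained in this way are those with $\lambda(df)\in d(\sigma_tf)+d(R)$ for all $f$.

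Put $X_{a,b}=M^{\otimes a}\otimes\Lambda^{\otimes b}$. An \emph{elementary operator of type $t$} on $X_{a,b}$ is a tensor product of $a$ lifts of type $t$ and $b$ maps $\beta\mapsto\sigma_t(\beta)g$ with $g\in L$. The lifts and the elements $g$ may differ from factor to factor.

An \emph{operator} is a formal rational combination of elementary operators whose types lie in $\Sigma$. It is \emph{null} if its coefficients of each type add up to zero. It is \emph{admissible} if all its coefficients add up to zero but those of type $1$ do not. Adding a null operator preserves admissibility. A product of admissible operators is admissible, because $1$ has only the trivial factorization in $\Sigma$.

\begin{lemma}\label{kill}
Every finite subset of $X_{a,b}$ is annihilated by an admissible operator.
\end{lemma}

\begin{proof}
Taking products of operators, it suffices to treat one vector $v$. We use induction on $a$, for all $b$ at once.

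Let $a=0$, so that $v\in\Q[B^b]$. Every element of $B$ has the form $ph$, where $p$ lies in the subgroup generated by the $y_i$ and $h$ is a product of conjugates of the $l_i^{\pm1}$ by elements of that subgroup. The map $\sigma_t$ fixes $p$ and raises each of these conjugates to the power $t$. Hence there is a finitely generated subgroup $H\le L^b$ such that all the vectors $\sigma_tv$ lie in one finitely generated right $\Q H$-submodule $Y$ of $\Q[B^b]$. Moreover, if $\mathfrak h$ is the augmentation ideal of $\Q H$, then $\sigma_tv$ modulo $Y\mathfrak h^k$ is a polynomial in $t$ of degree less than $k$.

Let $I$ be the submodule generated by the $\sigma_tv$ with $t\in\Sigma$. Since $H$ is finitely generated and nilpotent, $\mathfrak h$ has the Artin--Rees property \cite[Ch.~11, \S2]{Pa}. That is, $I\cap Y\mathfrak h^k\subseteq I\mathfrak h$ for some $k$. Lagrange interpolation gives rationals $\alpha_j$ with sum $1$ such that
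\[
v-\sum_{j=1}^k\alpha_j\,\sigma_{je}v\in I\cap Y\mathfrak h^k\subseteq I\mathfrak h .
\]
Each element of $I\mathfrak h$ is the image of $v$ under a null operator. This settles the case $a=0$.

Now let $v\in M\otimes X$, where $X=X_{a,b}$. Regard $\Lambda\otimes X$ as a right $\Lambda$-module through its first factor. Then $C\otimes X=(\Lambda\otimes X)\otimes_\Lambda C$, and we can write
\[
v=\sum_fP_f\cdot df,\qquad P_f\in\Lambda\otimes X,\qquad \sum_fP_f(f-1)=0 .
\]
For an elementary operator $\pi$ of type $t\in\Sigma$ on $X$, put $P^\pi=(\sigma_t\otimes\pi)P$. If $\lambda$ is a lift of type $t$, then
\[
(\lambda\otimes\pi)v=\sum_fP_f^\pi\cdot\lambda(df).
\]
Let $I$ be the right $\Lambda$-module generated by all the $P_f^\pi$. It is stable under each map $P\mapsto P^\pi$. We may change $\lambda(df)$ by any element of $M$. Therefore every element of the span $I\cdot M$ is the image of $v$ under a null operator.

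The rule $P\otimes\partial u\mapsto P\cdot u$ defines a linear map
\[
I\otimes_\Lambda\mathfrak b\longrightarrow(C\otimes X)/I\cdot M.
\]
Let $\pi$ act on $I\otimes_\Lambda\mathfrak b$ by $(P\otimes\beta)^\pi=P^\pi\otimes\sigma_t\beta$, and put $z_0=\sum_fP_f\otimes(f-1)$. The map above sends $z_0^\pi$ to the class of $(\hat\sigma_t\otimes\pi)v$. So it is enough to find an admissible operator on $X$ that annihilates $z_0$.

Let $Z$ be the kernel of the multiplication map $I\otimes_\Lambda\mathfrak b\to I$. It contains $z_0$ and is stable under the operators $\pi$. Right multiplication by $g\in B$ on the factor $\mathfrak b$ fixes every $z=\sum P_i\otimes\beta_i\in Z$, since
\begin{equation}\label{inner}
z(g-1)=\sum P_i\beta_i\otimes(g-1)=0 .
\end{equation}
Put $L_0=B$ and $L_j=\gamma_j(L)$ for $j\ge1$, so that $[L_j,L]\le L_{j+1}$ for all $j\ge0$. Let $\mathfrak a_j$ be the ideal of $\Lambda$ generated by $L_j-1$, and let $W_j$ be the image of $I\otimes_\Lambda\mathfrak a_j$ in $I\otimes_\Lambda\mathfrak b$. Then $z_0\in W_0$ and $W_{c+1}=0$. It remains to show that each $z\in Z\cap W_j$ is mapped into $W_{j+1}$ by some admissible operator.

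Write $z=\sum_iP_i\otimes(h_i-1)$ with $P_i\in I$ and $h_i\in L_j$. The same expression, with the tensor product taken over $\Q$, is a vector of $X_{a,b+2}$. By induction it is annihilated by an admissible operator. Thus there are an admissible operator $\sum_u\alpha_u\pi_u$ on $X$, with $\pi_u$ of type $t_u$, and elements $g_u,g_u'\in L$ such that
\[
\sum_u\alpha_u\sum_iP_i^{\pi_u}g_u\otimes(\sigma_{t_u}h_i-1)g'_u=0\qquad\text{in } I\otimes\mathfrak b .
\]
Pass to $I\otimes_\Lambda\mathfrak b$ and move $g_u$ across the tensor sign. For $g\in L$ and $h\in L_j$ we have $g(h-1)\equiv(h-1)g$ modulo $\mathfrak a_{j+1}$. Hence
\[
\sum_u\alpha_u\,z^{\pi_u}g_ug'_u\in W_{j+1}.
\]
By \eqref{inner}, the left-hand side is $\sum_u\alpha_uz^{\pi_u}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We first show that every $v\in M^{\otimes a}$ is annihilated by an admissible combination of operators $\hat\mu^{\otimes a}$, with $\mu$ an endomorphism of $F$.

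Use Lemma \ref{kill} to annihilate all the vectors obtained from $v$ by permuting the tensor factors, and average the resulting operator over the symmetric group. Then $v$ is annihilated by an admissible combination of operators
\[
\frac1{a!}\sum_{\tau\in S_a}\lambda_{\tau(1)}\otimes\dots\otimes\lambda_{\tau(a)}
=\frac1{a!}\sum_{\emptyset\ne J\subseteq\{1,\dots,a\}}(-1)^{a-|J|}|J|^a\,\lambda_J^{\otimes a}.
\]
Here $\lambda_1,\dots,\lambda_a$ are lifts of a common type $t$, and $\lambda_J$ is the mean of the $\lambda_i$ with $i\in J$. The displayed equality is the polarization formula. Each $\lambda_J$ is a lift of type $t$, and the coefficients on the right add up to $1$.

Next, let $\lambda$ be any lift of type $t$. The lift $\lambda_j=\hat\sigma_t+j(\lambda-\hat\sigma_t)$ is induced by an endomorphism whenever $j$ is a multiple of a suitable integer. Since $\lambda_j^{\otimes a}$ is a polynomial in $j$, interpolation expresses $\lambda^{\otimes a}$ as a combination of operators $\hat\mu^{\otimes a}$ of type $t$, with coefficients adding up to $1$. This proves the assertion. We may clear denominators in it.

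Now put $r_1=r\in R$. Given $r_a\in\gamma_a(R)$, choose an integral admissible combination $\sum m_j\hat\mu_j^{\otimes a}$ that annihilates its image in $M^{\otimes a}$. Then
\[
r_{a+1}=\prod_j\mu_j(r_a)^{m_j}\in\gamma_{a+1}(R).
\]
Products of admissible combinations are admissible. So, for $k\ge2$, the element $r_k$ expands into a product of the required form. The case $k=1$ follows from the case $k=2$.
\end{proof}

\section{Proof of the main results}

Fix the word $w$. Let $V$ be a torsion-free abelian group, written additively, and let $\omega\colon B^n\to V$ be a function with finitely many values. From now on $B$ denotes an arbitrary group. We call $\omega$ \emph{realizable} if there are
\begin{itemize}
\item an epimorphism $\pi\colon G\to B$ whose kernel is nilpotent and contains $w(G)$, and
\item an embedding of $w(G)$ in $V$ that takes $w(x)$ to $\omega(\pi x)$ for all $x\in G^n$.
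\end{itemize}
Realizability passes to subgroups of $B$. It also passes to the ultrapower $B^*$, because $G^*$ and $G$ have the same finite set of $w$-values.

\begin{lemma}\label{nil}
Let $\omega$ be realizable on $B$, and let $L$ be a nilpotent normal subgroup of $B$. Then $\omega$ factors through $(B/L)^n$.
\end{lemma}

\begin{proof}
Let $\pi\colon G\to B$ realize $\omega$, with kernel $N$. Choose $k$ with $\gamma_k(N)=1$, and let $L$ have class at most $c$. Fix $x\in G^n$ and $u\in\pi^{-1}(L)^n$, and put $f(i)=w(xu^i)$ for $i\in\Z$.

Apply Proposition \ref{key} to $r=w(y_1l_1,\dots,y_nl_n)$. The homomorphism $F\to G$ given by $y\mapsto xu^i$, $l\mapsto u$ maps $R$ into $N$. Since $N$ is marginal, it maps $\mu(r)$ to $f(i+t)$ when $\mu$ has type $t$. Thus for every $e\ge2$ there are integers $a_t$, with $t\in\Sigma$ and almost all zero, such that
\begin{equation}\label{rec}
a_1\ne0,\qquad\sum_ta_t=0,\qquad\sum_ta_tf(i+t)=0\quad\text{for all }i\in\Z .
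\end{equation}

Take $e=2$ first. A two-sided sequence in a torsion-free abelian group that has finitely many values and satisfies a non-trivial linear recurrence is periodic. So $f$ is periodic. Now take $e$ to be a multiple of the period. Then \eqref{rec} becomes $a_1f(i+1)=a_1f(i)$. Hence $w(xu)=w(x)$.
\end{proof}

\begin{lemma}\label{lf}
Let $\omega$ be realizable on $B$, and let $E$ be a countable locally finite normal subgroup of $B$. Then $\omega$ factors through $(B/E)^n$, and the resulting function is realizable on $B/E$.
\end{lemma}

\begin{proof}
Let $G\to B$ realize $\omega$, with kernel $N$. The torsion subgroup of $N$ meets $w(G)$ trivially, so we may factor it out. By Lemma \ref{malcev}, the group $H=N^\Q G$ also realizes $\omega$, with kernel $A=N^\Q$.

Apply Lemma \ref{frattini} to the preimage of $E$ in $H$. The subgroup $A^*$ is nilpotent and marginal in $H^*$, and $HA^*/A^*\cong B$. Therefore $H_1$ realizes $\omega$, and its normal subgroup $E_0$ maps isomorphically onto $E$.

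For $x\in H_1^n$ and $u\in E_0^n$, the element $w(xu)w(x)^{-1}$ lies in $E_0\cap w(H_1)$. This intersection is trivial because $E_0$ is periodic. So $\omega$ factors through $(B/E)^n$. The group $H_1/E_0$ realizes the resulting function, with kernel isomorphic to $H_1\cap A^*$.
\end{proof}

The next lemma allows us to adjoin roots in the second nilpotent layer. In its statement, $\omega$ is viewed as a function on $(B/L)^n$ by Lemma \ref{nil}.

\begin{lemma}\label{roots}
Let $\omega$ be realizable on $B$, and let $L$ be a torsion-free nilpotent normal subgroup of $B$. Put $\hat B=L^\Q B$. Then the pullback $\hat\omega$ of $\omega$ along $\hat B\to B/L$ is realizable on $\hat B$.
\end{lemma}

\begin{proof}
Let $G\to B$ realize $\omega$, with kernel $N$, and let $\gamma_k(N)=1$. The group $B$ satisfies the law $w\equiv1$. By Lemma \ref{malcev}, so does $\hat B$. Write $\hat B=\hat F/\hat R$ with $\hat F$ free, and regard $\hat\omega$ as a function on $\hat F^n$. We claim that
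\begin{equation}\label{claim}
\rho=\prod_iw(X_i)^{\varepsilon_i}\in\gamma_k(\hat R)\quad\Longrightarrow\quad v=\sum_i\varepsilon_i\,\hat\omega(X_i)=0,
\end{equation}
where $X_i\in\hat F^n$ and $\varepsilon_i=\pm1$.

Let $F_0$ be the preimage of $B$ in $\hat F$. Since $F_0$ is free, the map $F_0\to B$ lifts to a homomorphism $\chi\colon F_0\to G$. We have $\chi(\hat R)\le N$, so $\chi$ kills $\gamma_k(\hat R)$.

Let $z_1,\dots,z_s$ be the free generators that occur in the $X_i$, and view $\rho$ as a word in them. Write $z_i=b_iu_i$, where $b_i\in F_0$ and $u_i$ maps into $L^\Q$. Choose $e\ge2$ such that every $u_i^e$ maps into $L$. Apply Proposition \ref{key} to $r=\rho(y_1l_1,\dots,y_sl_s)$, with $c$ at least the class of $L$.

Define $\varphi\colon F\to\hat F$ by $y_i\mapsto b_i$ and $l_i\mapsto u_i$. Each $\sigma_t(r)$ is a product of $w$-values and their inverses, so $\varphi(R)\le\hat R$. If $\mu_j$ has type $t_j$, then $\varphi\mu_j(r)=\rho(z'_1,\dots,z'_s)$ with $z'_i\in b_iu_i^{t_j}\hat R$. There are two cases.

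If $t_j=1$, the substitution $z_i\mapsto z_i'$ preserves $\hat R$. Hence $\varphi\mu_j(r)\in\gamma_k(\hat R)$, and $\chi$ kills this element.

If $t_j\ne1$, then $e$ divides $t_j$. So each $z'_i$ lies in $F_0$, and it has the same image in $B/L$ as $z_i$. Hence $\chi\varphi\mu_j(r)=v$.

Applying $\chi\varphi$ to the product in Proposition \ref{key}, we obtain
\[
\Bigl(\sum_{t_j\ne1}n_j\Bigr)v=0.
\]
The coefficient is non-zero, and \eqref{claim} follows.

Put $\Gamma=\hat F/\gamma_k(\hat R)$. By \eqref{claim}, the rule $w(X)\mapsto\hat\omega(X)$ defines a homomorphism $w(\Gamma)\to V$. Conjugation by an element of $\Gamma$ acts on the values of $\hat\omega$ as conjugation by any element of $G$ with the same image in $B/L$. Hence the kernel $D$ of this homomorphism is normal in $\Gamma$. The group $\Gamma/D$ realizes $\hat\omega$.
\end{proof}

We can now prove the marginality theorem.

\begin{proof}[Proof of Theorem \ref{T2}]
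Each equality to be proved involves finitely many elements of $G$. So we may replace $G$ by a countable subgroup with the same set of $w$-values. By Lemma \ref{schur}, after factoring out a finite subgroup we may assume that $V=w(G)$ is free abelian. Then $K_1\cap V=1$, so we may also assume that $K_1=1$. We must show that $K$ is marginal.

For fixed $x\in G^n$, the map $u\mapsto w(xu)w(x)^{-1}$ is a homomorphism $V^n\to V$ with finite image. It is therefore trivial. Thus the word map induces a realizable function $\omega$ on $G/V$. By Lemma \ref{nil}, $\omega$ factors through $G/K_2V$. It is realizable there, since $K_2V$ is nilpotent by Fitting's theorem.

Let $T/K_3V$ be the torsion subgroup of the nilpotent group $K_4V/K_3V$. Then $T/K_2V$ is locally finite. By Lemma \ref{lf}, $\omega$ induces a realizable function on $B=G/T$. Put
\[
L=K_4V/T,\qquad E=K_5V/T.
\]
The group $L$ is torsion-free and nilpotent, and $E/L$ is locally finite. By Lemmas \ref{nil} and \ref{roots}, $\omega$ factors through $B/L$, and its pullback to $\hat B=L^\Q B$ is realizable.

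Apply Lemma \ref{frattini} to the normal subgroups $L^\Q\le L^\Q E$ of $\hat B$. It gives a subgroup $B_1\le\hat B\,(L^\Q)^*$ that maps onto $B/L$ and has a locally finite normal subgroup $E_0$ mapping isomorphically onto $E/L$. The pullback of $\omega$ to $B_1$ is the restriction of a realizable function on $\hat B^*$, so it is realizable. By Lemma \ref{lf} it factors through $B_1/E_0$. Hence $\omega$ factors through $B/E=G/K_5V$, which means that $K$ is marginal.

Finally, if $K=G$, every value of $w$ is congruent to $w(1,\dots,1)=1$ modulo the torsion subgroup of $w(G)$. So $w(G)$ is finite.
\end{proof}

For Theorem \ref{T1} we recall two facts. By Zelmanov's theorem \cite{Z1,Z2}, an ultraproduct of finite groups of prime-power order and exponent dividing $e$ is locally finite. By Jones's theorem \cite{Jo} and the classification, only finitely many non-abelian finite simple groups satisfy a given non-trivial law.

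\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $w$ is non-trivial. Suppose that no $\nu$ exists. Then there are finite groups $G_i$ and primes $p_i$, satisfying the hypotheses, such that the $p_i$-part of $|w(G_i)|$ tends to infinity. The hypotheses pass to subgroups and quotients. By Lemma \ref{schur} we may assume that $w(G_i)$ is an abelian $p_i$-group.

Let $G$ be the ultraproduct of the $G_i$. It has at most $m$ $w$-values, so $w(G)$ is a finitely generated abelian group. Every finite normal subgroup of $G$ contained in $w(G)$ is the ultraproduct of normal subgroups of the $G_i$, of the same order and contained in $w(G_i)$. If $w(G)$ were finite, these subgroups would contain all $w$-values, and $|w(G_i)|$ would be bounded for almost all $i$. So $w(G)$ is infinite. Factoring out the subgroups that correspond to its torsion subgroup, we may assume that $w(G)$ is torsion-free and non-trivial.

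Among the sections $H/O$ of $G_i$ with $H_w=(G_i)_w$ and $O\cap w(G_i)=1$, choose one of least order, and replace $G_i$ by it. This does not change $w(G_i)$ or its set of $w$-values, up to isomorphism. So $w(G)$ remains torsion-free and non-trivial. Minimality has two consequences.
\begin{enumerate}
\item $G_i$ has no non-trivial normal $p_i'$-subgroup.
\item Every marginal normal subgroup of $G_i$ lies in the Frattini subgroup $\Phi(G_i)$. Indeed, a proper supplement to it would have the same $w$-values as $G_i$.
\end{enumerate}

Put $P_i=O_{p_i}(G_i)$. This group lies in $\mathfrak V(c,e)$. Its series \eqref{series} can be taken to consist of verbal subgroups, which are normal in $G_i$. By Zelmanov's theorem, the ultraproduct $P$ of the $P_i$ has a series as in Theorem \ref{T2}. Hence $P$ is marginal in $G$. So for almost all $i$ the subgroup $P_i$ is marginal in $G_i$, and $P_i\le\Phi(G_i)$. From now on we consider only these $i$.

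Suppose that $U/P_i$ is a normal $p_i'$-subgroup of $G_i/P_i$. By the Schur--Zassenhaus theorem, $P_i$ has a complement $U_0$ in $U$, and $G_i=P_iN_{G_i}(U_0)$. Since $P_i\le\Phi(G_i)$, the subgroup $U_0$ is normal in $G_i$. It is trivial by (1). The group $G_i/P_i$ has no non-trivial normal $p_i$-subgroup either. Its socle $S_i/P_i$ is therefore a direct product of non-abelian simple groups.

These simple groups satisfy the law $w\equiv1$, because $w(G_i)\le P_i$. By Jones's theorem, all the groups $S_i/P_i$ lie in the variety generated by one finite group, and this variety is locally finite. Thus, if $S$ is the ultraproduct of the $S_i$, then $S/P$ is locally finite.

Theorem \ref{T2} now applies to $S$, with $S$ in place of $P$ as the top term of the series. So for almost all $i$ the subgroup $S_i$ is marginal, and by (2) it is nilpotent. This forces $S_i=P_i$, and hence $G_i=P_i$. Then $G_i$ is marginal in itself and $w(G_i)=1$, a contradiction.

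This proves the existence of $\nu$, which we take to be an integer. If all Sylow subgroups of a finite group $G$ with $|G_w|\le m$ lie in $\mathfrak V(c,e)$, then no prime greater than $\nu$ divides $|w(G)|$. Hence $|w(G)|\le\nu^{\nu}$. A bound valid in all finite quotients of a residually finite group holds in the group itself, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
It suffices to bound $|w(G)|$ for finite groups $G$ with $|G_w|\le m$. By Lemma \ref{schur} we may assume that $w(G)$ is abelian. Let $P$ be a Sylow subgroup of $G$. Then $P/(P\cap w(G))$ satisfies the law $w\equiv1$, so it has a series as in the hypothesis. Let $P_2$ be the preimage in $P$ of the term $K_2$, and put $N=P_2\cap C_G(w(G))$.

The subgroup $N$ is normal in $P$ and nilpotent of class at most $c+1$. The order of $P_2/N$ divides $m!$. Therefore $P\in\mathfrak V(c+1,\,e\cdot m!)$, and Theorem \ref{T1} applies.
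\end{proof}

\end{document}
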